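# The nucleon ground state is unique: spin rigidity and uniqueness at fixed mass for the nuclear nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin and Rota Nodari proved uniqueness and non-degeneracy for the nuclear NLS equation without spin, at a fixed value of the Lagrange multiplier. We remove both restrictions. Whenever the full spinor energy has a minimizer at a given mass, that minimizer is unique up to translations and the choice of a constant spinor, and it is non-degenerate. We also determine the masses at which it exists. The results hold in every dimension $d\ge2$ and for every power of the nonlinearity.

## 1. Introduction

Let $d\ge2$, $\alpha>0$ and $\omega_*=1/(1+\alpha)$. Let $\sigma_1,\dots,\sigma_d$ be Hermitian $N\times N$ matrices with $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$, and put $D=\sum_j\sigma_j\partial_j$. For $\psi\in H^1(\mathbb R^d,\mathbb C^N)$ define
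$$
T(\psi)=\int\frac{|D\psi|^2}{(1-|\psi|^{2\alpha})_+},\qquad B(\psi)=\frac1{1+\alpha}\int|\psi|^{2+2\alpha},\qquad M(\psi)=\int|\psi|^2,
$$
with the convention $0/0=0$. The energy is $\mathcal E=\frac12(T-B)$ and the action is $\mathcal S_\omega=\mathcal E+\frac\omega2M$. We study
$$
e(\lambda)=\inf\{\mathcal E(\psi):\ T(\psi)<\infty,\ M(\psi)=\lambda\},\qquad\lambda>0, \tag{1}
$$
and its Euler–Lagrange equation
$$
-D\Big(\frac{D\psi}{1-|\psi|^{2\alpha}}\Big)+\frac{\alpha|\psi|^{2\alpha-2}|D\psi|^2}{(1-|\psi|^{2\alpha})^2}\psi-|\psi|^{2\alpha}\psi+\omega\psi=0. \tag{2}
$$
The *spinless model* has $\mathbb C$-valued $\psi$ and $|\nabla\psi|$ in place of $|D\psi|$ in the energy.

The physical case is $d=3$, $\alpha=1$, with the Pauli matrices. The papers [ER2, LR1] use unit mass, a coupling constant $a$ and a multiplier $b$. The dilation $x\mapsto\sqrt a\,x$ converts these to $\lambda=a^{d/2}$ and $\omega=b/a$.

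### Previous results

In the physical case, Esteban and Rota Nodari constructed radial solutions [ER1]. They proved in [ER2] that the spinor energy has a minimizer for $a>a_0$, where $a_0>0$ is the coupling above which the infimum is negative.

For the spinless model with $\alpha=1$, Lewin and Rota Nodari [LR1] proved that each $\omega\in(0,\omega_*)$ admits exactly one solution $0<\varphi_\omega<1$ vanishing at infinity, up to translations. It is radial, decreasing and non-degenerate. Bahhi, Lampart and Rota Nodari [BLR] recently extended this theorem to all $\alpha>0$. They also found the behaviour of $\varphi_\omega$ and its mass as $\omega\to0$ and $\omega\to\omega_*$. For the bearing of these limits on minimality they refer to further work of Bahhi, which I have not seen. The mass curve is studied numerically in [BLKR].

These results leave two questions.

1. Must minimizers of (1) have constant spin? This is stated as an open problem in [LR1, §1.1].
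2. Are minimizers unique at every mass? Even without spin, uniqueness at fixed $\omega$ does not exclude two minimizers with different multipliers.

The second question has been studied for the semilinear double-power NLS [KOPV, LR2, ZWZ, Luo], but those results do not cover the present equation.

### New results

Centre $\varphi_\omega$ at the origin. Write $T(\omega)$, $B(\omega)$, $M(\omega)$, $E(\omega)$, $S(\omega)$ for the values of $T,B,M,\mathcal E,\mathcal S_\omega$ at $\varphi_\omega\xi$, where $\xi\in\mathbb C^N$ is any unit vector. Set
$$
\mathcal O_\omega=\{\varphi_\omega(\cdot-x_0)\,\xi:\ x_0\in\mathbb R^d,\ |\xi|=1\},\qquad I=\{\omega\in(0,\omega_*):E(\omega)\le0\}.
$$

**Theorem 1 (classification of minimizers).** *We have $M'>0$ on $I$. Problem (1) has a minimizer if and only if $\lambda=M(\omega)$ for some, necessarily unique, $\omega\in I$. The set of minimizers is then exactly $\mathcal O_\omega$. Moreover, with constants $\lambda_c>0$ and $\omega_c\in(0,\omega_*)$ depending only on $d$ and $\alpha$:*

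| | $I$ | masses admitting a minimizer |
|---|---|---|
| $\alpha d<2$ | $(0,\omega_*)$ | $(0,\infty)$ |
| $\alpha d=2$ | $(0,\omega_*)$ | $(\lambda_c,\infty)$ |
| $\alpha d>2$ | $[\omega_c,\omega_*)$ | $[\lambda_c,\infty)$ |

In the physical case a minimizer therefore exists exactly when $a\ge a_0$, and it is unique up to translations and spin rotations.

For $\Psi=\varphi_\omega\xi$ and $\eta\in C_c^\infty(\mathbb R^d,\mathbb C^N)$, let $\mathcal Q(\eta)=\frac{d^2}{ds^2}\mathcal S_\omega(\Psi+s\eta)\big|_{s=0}$. This is the quadratic form of the linearization of (2).

**Theorem 2 (non-degeneracy and fixed frequency, with spin).**

*(a) For every $\omega\in(0,\omega_*)$, the form $\mathcal Q$ extends continuously to $H^1$ and has Morse index one. Its kernel is*
$$
\mathcal K=\operatorname{span}_{\mathbb R}\{\partial_1\Psi,\dots,\partial_d\Psi\}\oplus\{\varphi_\omega\tau:\ \tau\in\mathbb C^N,\ \operatorname{Re}\langle\xi,\tau\rangle=0\}.
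$$

*(b) If $\omega\in I$, there is $c>0$ such that $\mathcal Q(\eta)\ge c\operatorname{dist}_{H^1}(\eta,\mathcal K)^2$ whenever $\operatorname{Re}\int\langle\Psi,\eta\rangle=0$.*

*(c) Let $\alpha>1/2$, so that (2) is not singular at zeros of $\psi$. Consider nonzero solutions $\psi\in C^2\cap H^1$ of (2) with $\sup|\psi|<1$. There are none for $\omega\ge\omega_*$. For $0<\omega<\omega_*$, those of least action are exactly the elements of $\mathcal O_\omega$.*

Both theorems also hold for the spinless model, with $N=1$. In particular, for $\alpha=1$ and $d\ge3$ a minimizer does exist at the threshold coupling. This corrects the endpoint case of the non-existence statement in [LR1, Theorem 1].

The proofs use two new tools. The first is a weighted diamagnetic inequality for $D$ (Proposition 4). The second is the following.

**Theorem 3 (logarithmic convexity).** *For every $\omega\in(0,\omega_*)$,*
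$$
\frac{\omega M'(\omega)}{M(\omega)}>-\frac{E(\omega)}{S(\omega)}>\frac1\alpha-\frac d2. \tag{3}
$$
*Consequently $R(\omega):=\omega S'(\omega)/S(\omega)$ has positive derivative, so $\log S$ is a strictly convex function of $\log\omega$.*

We do not determine the shape of $M$ on $(0,\omega_c)$ when $\alpha d>2$. No minimizer has its frequency in that interval.

## 2. Known facts about the scalar equation

We use the change of variables of [LR1, BLR]. Let $\Lambda:[0,u_*]\to[0,1]$ be the inverse of $\varphi\mapsto\int_0^\varphi(1-s^{2\alpha})^{-1/2}ds$. For $\alpha=1$ this is the sine function. For $u\in\mathbb R$ put
$$
\rho(u)=\Lambda(\min(|u|,u_*))^2,\qquad t=\rho^\alpha,\qquad g=\frac12\frac{d\rho}{du},\qquad m=1-(1+\alpha)t.
$$
For $|u|<u_*$ we have $g^2=\rho(1-t)$ and $dg/du=m$. With $\varphi=\Lambda(u)\in(0,1)$, the spinless equation becomes
$$
-\Delta u=f(u),\qquad f=(t-\omega)g. \tag{4}
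$$
The function $f$ is odd, bounded and Lipschitz, and it vanishes for $|u|\ge u_*$. Its primitive is $F=\frac12(\omega_*\rho^{1+\alpha}-\omega\rho)$. On $(-u_*,u_*)$ it is $C^1$, with
$$
f'(u)=m(t-\omega)+2\alpha t(1-t).
$$
By elliptic regularity and the maximum principle, every nonzero solution $0\le u\in H^1$ of (4) is $C^2$, tends to zero at infinity, and satisfies $0<u<u_*$.

We use two known results.

**(K1)** ([LR1, Theorem 2] for $\alpha=1$; [BLR, Theorem 1.1 and §2] for all $\alpha$.) For $\omega\ge\omega_*$, equation (4) has no positive $H^1$ solution. For $0<\omega<\omega_*$ it has exactly one up to translations, $u_\omega=\Lambda^{-1}(\varphi_\omega)$. This solution is radial and decreasing. The kernel of $L=-\Delta-f'(u_\omega)$ in $L^2$ is spanned by the $\partial_ju_\omega$.

**(K2)** ([BL, BGK], in the form given in [JT].) Let $d\ge2$. Let $f$ be odd, continuous and bounded, with $f'(0)<0$ and with primitive $F=\int_0^\cdot f$ positive somewhere. Then the infimum of $\int|\nabla v|^2$ over nonzero $v\in H^1$ satisfying $(d-2)\int|\nabla v|^2=2d\int F(v)$ is attained by a positive solution of $-\Delta v=f(v)$.

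The preprint [BLR] is thus needed only when $\alpha\neq1$.

We record some standard consequences. The function $u_\omega(r)$ is smooth, with $u_\omega''(0)<0$ and $u_\omega'<0$ for $r>0$. It decays exponentially, and $u_\omega'/u_\omega\to-\sqrt\omega$. By (K1), the implicit function theorem applies in the radial subspace of $L^2\cap C_0$, and the nearby solutions it produces are positive by the maximum principle. Hence $\omega\mapsto u_\omega$ is $C^1$ into that space and, by the equation, into $H^2$.

The Pohozaev identity and differentiation of the action give
$$
(d-2)T=d(B-\omega M),\qquad S=\frac Td,\qquad S'=\frac M2,\qquad E=(1-R)S. \tag{5}
$$

Next, for $0\ne v\in H^1$,
$$
(d-2)\int|\nabla v|^2\le2d\int F(v)\quad\Longrightarrow\quad\int|\nabla v|^2\ge T(\omega). \tag{6}
$$
Indeed, $s^{-2}\int F(sv)\to-\frac\omega2\int v^2$ as $s\to0$. So some multiple $sv$ with $0<s\le1$ satisfies the constraint in (K2), and by (K1) the minimum there is $T(\omega)$.

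By (6), $u_\omega$ minimizes $\int|\nabla v|^2$ among nonzero $v$ with $\int F(v)=\int F(u_\omega)$. Hence $L\ge0$ on $f(u_\omega)^\perp$. Since the kernel element $\partial_1u_\omega$ changes sign, zero is not the lowest eigenvalue. Therefore **$L$ has exactly one negative eigenvalue**. Its essential spectrum is $[\omega,\infty)$.

## 3. A weighted diamagnetic inequality

The pointwise inequality $|D\psi|\ge|\nabla|\psi||$ is false. We show that its square holds after integration against any nondecreasing function of $|\psi|$ as below.

Let $\psi\in H^1(\mathbb R^d,\mathbb C^N)$ and $\varphi=|\psi|$. On $\{\varphi>0\}$ put
$$
\xi=\psi/\varphi,\qquad Z_j=\partial_j\psi-\xi\,\partial_j\varphi,\qquad Y=\sum_j\sigma_jZ_j .
$$
Set these quantities equal to zero on $\{\varphi=0\}$, where $\nabla\psi=0$ almost everywhere. Since $\partial_j\varphi=\operatorname{Re}\langle\xi,\partial_j\psi\rangle$, we have $\operatorname{Re}\langle\xi,Z_j\rangle=0$.

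**Proposition 4.** *Let $w:[0,\infty)\to[1,\infty)$ be bounded, continuous and nondecreasing. Put $\bar w(s)=2s^{-2}\int_0^sw(\tau)\tau\,d\tau$, so that $1\le\bar w\le w$. Then*
$$
\int w|D\psi|^2=\int\Big(w|\nabla\varphi|^2+\bar w|Z|^2+(w-\bar w)|Y|^2\Big), \tag{7}
$$
*where $w$ and $\bar w$ are evaluated at $\varphi$.*

*In particular, if $T(\psi)<\infty$, then $\varphi\le1$, the function $u=\Lambda^{-1}(\varphi)$ belongs to $H^1$, and*
$$
T(\psi)\ge\int|\nabla u|^2+\int|Z|^2. \tag{8}
$$

*Proof.* Put $C=2\operatorname{Re}\langle(\sigma\cdot\nabla\varphi)\xi,Y\rangle$. Since $(\sigma\cdot p)^2=|p|^2$ for $p\in\mathbb R^d$,
$$
|D\psi|^2=|\nabla\varphi|^2+C+|Y|^2. \tag{9}
$$
Let $\theta=\sqrt{\bar w}$. Then $s\theta'(s)=(w-\bar w)/\theta$ is bounded, continuous, and tends to zero as $s\to0$. Thus $z\mapsto\theta(|z|)z$ is $C^1$ with bounded derivative. It follows that $\chi=\theta(\varphi)\psi$ belongs to $H^1$, with
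$$
\partial_j\chi=\frac w\theta\,\xi\,\partial_j\varphi+\theta Z_j .
$$
Consequently
$$
|D\chi|^2-|\nabla\chi|^2=wC+\bar w\,(|Y|^2-|Z|^2).
$$
The left side has integral zero by Plancherel's theorem. So $\int wC=\int\bar w(|Z|^2-|Y|^2)$, and (9) gives (7).

Now apply (7) with $w(s)=\min\{n,1/(1-s^{2\alpha})_+\}$ and let $n\to\infty$. Monotone convergence gives
$$
T(\psi)\ge\int\frac{|\nabla\varphi|^2}{(1-\varphi^{2\alpha})_+}+\int|Z|^2 .
$$
If $T(\psi)<\infty$, then $\nabla(\varphi-1)_+=0$, so $\varphi\le1$. By convexity, $u\le u_*\varphi$. Apply the chain rule to $\Lambda^{-1}(\min(\varphi,1-\delta))$ and let $\delta\to0$. This gives $u\in H^1$ and $|\nabla u|^2=|\nabla\varphi|^2/(1-\varphi^{2\alpha})$, which proves (8). ∎

The Plancherel identity for $D$ was applied to a truncation of $\psi$ in [ER2, Lemma 2.1] to prove $|\psi|\le1$. The new point is the choice of $\chi$, which reproduces the weighted cross term exactly.

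Two observations will be used later. First, if $0\le u\le u_*$ is in $H^1$ and $\xi$ is a constant unit vector, then $T(\Lambda(u)\xi)=\int|\nabla u|^2$. Second, if $\varphi$ is continuous and positive, then $\xi\in H^1_{\rm loc}$ and $Z=\varphi\nabla\xi$. In that case $Z=0$ forces $\xi$ to be constant.

For the spinless model, the analogue of (7) holds pointwise with $\bar w$ replaced by $w$. All the arguments below therefore apply to it as well.

## 4. Proof of Theorem 3

Fix $\omega$ and write $u=u_\omega$. In this section $\rho,t,g,m$ are evaluated at $u(r)$, and primes on radial functions denote $d/dr$. Put
$$
h=\omega_*-\omega,\qquad q=-\frac{u'}g,\qquad y=\frac qr,\qquad\kappa=1-(1+\alpha)q^2,
$$
$$
\Omega=(1-t)\kappa,\qquad W=2\alpha t\,\Omega .
$$
The function $y$ is smooth and positive on $[0,\infty)$, and $q\to\sqrt\omega$ at infinity. The definitions give
$$
\rho'=-2(1-t)q\rho,\qquad g'=-mqg,\qquad t'=-2\alpha t(1-t)q,\qquad m'=-(1+\alpha)t'. \tag{10}
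$$
In particular $t'<0$ and $m'>0$ for $r>0$. Equation (4) reads $q'=t-\omega+mq^2-(d-1)y$. Equivalently,
$$
q'=h-\omega_*m\kappa-(d-1)y,\qquad ry'=h-\omega_*m\kappa-dy. \tag{11}
$$

### 4.1. Monotonicity properties of the profile

**Lemma 5.** *On $(0,\infty)$ we have $\kappa>0$, $y'\le0$ and $\Omega'\ge0$.*

*Proof.* **Positivity of $\kappa$.** We have $\kappa(0)=1$ and $\kappa(\infty)=1-\omega/\omega_*>0$. Suppose that $\kappa$ vanishes, and let $r_1\le r_2$ be its first and last zeros. Then $q'(r_1)\ge0\ge q'(r_2)$. On the other hand, (11) gives
$$
q'(r_i)=h-(d-1)\sqrt{\omega_*}/r_i .
$$
This forces $r_1=r_2$, so that $r_1$ is a maximum point of $q$ and $q'(r_1)=0$. Differentiating (11) there gives $q''(r_1)=(d-1)q/r_1^2>0$, a contradiction. Thus $\kappa$, $\Omega$ and $W$ are positive.

**Monotonicity of $y$.** From (10), (11) and $m+\alpha t=1-t$ we obtain
$$
\Omega'=2(1-t)q\,\Xi,\qquad\Xi:=\Omega+(1+\alpha)\big((d-1)y-h\big), \tag{12}
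$$
and hence
$$
W'=2m'\big[(1-\alpha)\omega_*\Omega+(d-1)y-h\big].
$$
Let $G=W-2my$. Eliminating $h$ by the second equation in (11) gives
$$
G'=-2m'\big[ry'+2y+\alpha\omega_*(1-2t)\kappa\big]-2my'. \tag{13}
$$
Differentiating that same equation gives
$$
ry''+(d+1)y'=-qW+2mq(y+ry').
$$
Therefore $J=r^{d+1}g^2y'$ satisfies
$$
J'=-r^{d+1}g^2y\,G. \tag{14}
$$
We have $J(0)=0$. Also $J(\infty)=0$, because $ry'$ is bounded and $g$ decays exponentially.

Suppose that $J$ is positive somewhere, and consider a point where it attains its maximum. At this point $y'>0$ and $G=0$, so $my=\alpha t(1-t)\kappa>0$. Hence $0<m<1-t$, and so $y>\alpha t\kappa$. Since $\omega_*<1$, the bracket in (13) is positive. Thus $G'<0$, and (14) gives $J''>0$, which is impossible at a maximum. So $y'\le0$.

**Monotonicity of $\Omega$.** By (10) and (12),
$$
(\rho\Xi)'=(1+\alpha)(d-1)\rho y'\le0 .
$$
Since $\rho\Xi\to0$ at infinity, $\Xi\ge0$. Now (12) gives $\Omega'\ge0$. ∎

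### 4.2. Monotonicity of the linear response

We have
$$
Lg=-Wg,\qquad L(ru')=2(t-\omega)g,\qquad L\,\partial_\omega u=-g. \tag{15}
$$
The first identity follows from $\Delta g=m\Delta u+m'u'$, from (10), and from the formula for $f'$. The other two come from differentiating (4) with respect to dilations and to $\omega$. The functions $g$, $ru'$ and $\partial_\omega u$ all belong to $H^2$.

Define the smooth radial function $\zeta$ by
$$
g\zeta=\omega\,\partial_\omega u-\tfrac12ru'.
$$
Then $g\zeta\in H^2$, and (15) gives
$$
L(g\zeta)=-tg. \tag{16}
$$

**Lemma 6.** *The function $\zeta$ is nondecreasing.*

*Proof.* We use a Wronskian comparison, in the tradition of [Mc]. Put $\mu=r^{d-1}g^2$ and $k=t/W=1/(2\alpha\Omega)$. By Lemma 5, $k$ is nonincreasing. Since $Lg=-Wg$, equation (16) becomes
$$
(\mu\zeta')'=\mu W(k-\zeta).
$$
Let $\gamma$ be the regular solution of $(\mu\gamma')'=-\mu W\gamma$ with $\gamma(0)=1$. Then $L(g\gamma)=0$. By (K1), $g\gamma\notin L^2(\mathbb R^d)$, so $\gamma$ is unbounded.

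The function $\gamma$ has at most one zero. Otherwise, restricting $g\gamma$ to two bounded nodal regions would give a two-dimensional space of radial functions on which the form of $L$ vanishes. This is impossible, because $L$ has one negative eigenvalue and no radial kernel.

Set $j=-\mu\gamma'$, so that $j(0)=0$ and $j'=\mu W\gamma$. We claim that $j>0$ on $(0,\infty)$. This is clear as long as $\gamma\ge0$. After the zero of $\gamma$, we have $\gamma<0$ and $j$ decreases. If $j$ reached zero, then $\gamma$ would be negative and increasing from that point on, and hence bounded. This proves the claim. It follows that $\gamma$ decreases to $-\infty$.

Let $P=\mu\zeta'$ and $K=\gamma P+\zeta j$. Then $K(0)=0$ and $K'=kj'$. Hence $(kj-K)'=k'j\le0$, so $kj-K\le0$ and
$$
\Big(\frac Pj\Big)'=\frac{\mu W}{j^2}\,(kj-K)\le0 .
$$
Suppose that $P(r_1)<0$ for some $r_1>0$. Then $P\le-cj$ on $[r_1,\infty)$ for some $c>0$, that is, $\zeta'\le c\gamma'$. It follows that $\zeta\le\frac c2\gamma<0$ for large $r$. This is impossible, since $g\zeta\in L^2$ and $g\gamma\notin L^2$. ∎

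### 4.3. Two correlation inequalities

We recall Chebyshev's inequality. Let $\nu$ be a finite measure on $\mathbb R^d$ with almost everywhere positive density. Let $p_1$ be radially nondecreasing and $p_2$ radially nonincreasing, with one bounded and the other integrable. Then
$$
\nu(\mathbb R^d)\int p_1p_2\,d\nu\le\int p_1\,d\nu\int p_2\,d\nu .
$$
The inequality is strict if one function is strictly monotone and the other is continuous and nonconstant. This follows by integrating $(p_1(x)-p_1(x'))(p_2(x)-p_2(x'))\le0$.

All integrals below are over $\mathbb R^d$. Put
$$
A=\int g^2,\qquad U=\int(t-\omega)g^2,\qquad d\nu=-ru'g\,dx .
$$
We have $2gu'=\rho'$, $2tgu'=\omega_*(\rho^{1+\alpha})'$ and $2mgu'=(g^2)'$. Integration by parts, together with the definition of $y$, gives
$$
\int d\nu=\frac d2M,\qquad\int t\,d\nu=\frac d2B,\qquad\int m\,d\nu=\frac d2A,\qquad y\,d\nu=|\nabla u|^2dx. \tag{17}
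$$

By (15), $2U=\langle g,L(ru')\rangle=\int W\,d\nu>0$. Testing (4) with $g$ gives
$$
U=\int m|\nabla u|^2=\int my\,d\nu .
$$
Here $m$ is strictly increasing. The function $y$ is nonincreasing by Lemma 5, and it is nonconstant because it is positive and tends to zero. Chebyshev's inequality and (17) yield
$$
0<\frac UA<\frac TM. \tag{18}
$$

Next, pair (16) with $ru'$ and use (15) and (17). This gives
$$
\int(t-\omega)\zeta g^2=\frac d4B .
$$
Since $M'=2\int g\,\partial_\omega u$, the definition of $\zeta$ gives
$$
\int\zeta g^2=\frac\omega2M'+\frac d4M .
$$
The function $t-\omega$ is decreasing, and $\zeta$ is nondecreasing by Lemma 6. Chebyshev's inequality for the measure $g^2dx$ yields
$$
\frac d4B\le\frac UA\Big(\frac\omega2M'+\frac d4M\Big).
$$
In particular the last factor is positive. Combining this with (18), we find
$$
\frac{\omega M'}M>\frac d2\Big(\frac BT-1\Big)=-\frac ES. \tag{19}
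$$
This is the first inequality in (3).

For the second, test (4) with $\rho/g$, whose derivative with respect to $u$ is $1+\alpha t/(1-t)>1$. Using (5), we get
$$
T<(1+\alpha)B-\omega M=\alpha B+\frac{d-2}dT .
$$
Hence $B/T>2/(\alpha d)$, which gives the second inequality.

Finally, (5) and (19) give
$$
\frac{\omega R'}R=1+\frac{\omega M'}M-R=\frac{\omega M'}M+\frac ES>0 .
$$
This proves Theorem 3. ∎

## 5. Proof of Theorem 1

By (5), $I=\{R\ge1\}$. By Theorem 3, $R$ is strictly increasing. So $I$ is empty, or equal to $(0,\omega_*)$, or of the form $[\omega_c,\omega_*)$. By (3), $M'>0$ on $I$. In particular **$M$ is injective on $I$**.

**Step 1: reduction to a scalar problem.** Replacing $u$ by $\min(|u|,u_*)$ preserves $\rho(u)$ and does not increase $\int|\nabla u|^2$. Proposition 4 and the first observation after it therefore give
$$
e(\lambda)=\inf\Big\{\mathcal E_0(u):\ u\in H^1(\mathbb R^d,\mathbb R),\ \int\rho(u)=\lambda\Big\}, \tag{20}
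$$
where
$$
\mathcal E_0(u)=\frac12\int|\nabla u|^2-\frac{\omega_*}2\int\rho(u)^{1+\alpha}.
$$
Spreading out a test function in (1) at fixed mass shows that $e(\lambda)\le0$ for all $\lambda$. Using $u(\cdot/s)$ in (20), with $u\ne0$ fixed and $s\to\infty$, shows that $e(\lambda)<0$ for all large $\lambda$.

**Step 2: a minimizer exists if $e(\lambda)<0$.** This step is standard. By truncation and symmetric rearrangement, choose a minimizing sequence for (20) of radial nonincreasing functions $0\le u_n\le u_*$. It is bounded in $H^1$, because $\rho\le1$ and $u_n^2\le u_*^2\rho(u_n)$. Pass to a limit $u$, weakly and almost everywhere.

Since $\rho(u_n)\le\min(1,C|x|^{-d})$, dominated convergence applies to $\rho(u_n)^{1+\alpha}$. Thus $\mathcal E_0(u)\le e(\lambda)<0$, and $\lambda'=\int\rho(u)\in(0,\lambda]$. With $s=(\lambda/\lambda')^{1/d}\ge1$,
$$
e(\lambda)\le\mathcal E_0(u(\cdot/s))\le s^d\mathcal E_0(u)\le s^de(\lambda).
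$$
Hence $s=1$, and $u$ is a minimizer.

**Step 3: identification of minimizers.** Let $\psi$ minimize (1), where $e(\lambda)=0$ is allowed. By (8) and (20), $Z=0$ and $u=\Lambda^{-1}(|\psi|)$ minimizes (20).

The derivative $2g(u)$ of the constraint is nonzero. Otherwise $u$ would take only the values $0$ and $u_*$, which is impossible for a nonzero $H^1$ function. Hence $u$ solves (4) for some $\omega\in\mathbb R$. It is therefore continuous, with $0<u<u_*$. Since $Z=0$, the spinor $\psi/|\psi|$ is constant.

The Pohozaev identity gives
$$
0\ge e(\lambda)=\frac1d\int|\nabla u|^2-\frac{\omega\lambda}2,
$$
so $\omega>0$. By (K1), $\omega<\omega_*$ and $\psi\in\mathcal O_\omega$. Moreover $E(\omega)=e(\lambda)\le0$, so $\omega\in I$, and $M(\omega)=\lambda$. By injectivity, $\lambda$ determines $\omega$. All elements of $\mathcal O_\omega$ have the same mass and energy, so the set of minimizers is exactly $\mathcal O_\omega$.

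**Step 4: every $\omega\in I$ occurs.** Let $\omega\in I$ and $\lambda=M(\omega)$. If $e(\lambda)<0$, a minimizer exists by Step 2, and its frequency is $\omega$ by Step 3. If $e(\lambda)=0$, then $E(\omega)\le0$ shows directly that $\varphi_\omega\xi$ is a minimizer.

Thus the set of masses admitting a minimizer is $M(I)$. By Steps 1 and 2, this interval is nonempty and unbounded above.

**Step 5: the left endpoint.** If $\alpha d\le2$, then (3) gives $E<0$ everywhere, so $I=(0,\omega_*)$. If $\alpha d<2$, integrating (3) also gives $M(0+)=0$.

Now let $\alpha d\ge2$. Take $\beta=\alpha$ if $\alpha d=2$. Otherwise take $\beta\in(2/d,\alpha]$ with $\beta(d-2)<2$. For $\omega\in I$, the bound $\varphi_\omega<1$ and the Gagliardo–Nirenberg inequality give
$$
T\le B\le\int\varphi_\omega^{2+2\beta}\le C\,T^{\beta d/2}M^{1-\beta(d-2)/2}. \tag{21}
$$
If $\alpha d=2$, this shows that $\lambda_c:=M(0+)>0$.

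If $\alpha d>2$, suppose that $I=(0,\omega_*)$. As $\omega\to0$, the increasing function $M$ stays bounded, and $R\ge1$ gives $T\le d\omega M/2\to0$. This contradicts (21), since $\beta d/2>1$. Hence $I=[\omega_c,\omega_*)$ with $\omega_c>0$, and $\lambda_c=M(\omega_c)$. ∎

## 6. Proof of Theorem 2

**(a)** Write $\varphi=\varphi_\omega$. Decompose $\eta\in C_c^\infty$ as
$$
\eta=\eta_1\xi+\eta_\perp,\qquad\eta_1=\operatorname{Re}\langle\xi,\eta\rangle,
$$
and put $v=\eta_1/\sqrt{1-t}$. For small $s$, the spinor $\psi_s=\Psi+s\eta$ does not vanish and satisfies $\sup|\psi_s|<1$. So (7) applies with $w(\tau)=1/(1-\tau^{2\alpha})$, truncated beyond the range of $|\psi_s|$. We have
$$
\Lambda^{-1}(|\psi_s|)=u_\omega+sv+O(s^2),\qquad\frac{\psi_s}{|\psi_s|}=\xi+s\,\frac{\eta_\perp}\varphi+O(s^2),
$$
with smooth remainders supported in $\operatorname{supp}\eta$.

Insert these expansions in (7) and use that $u_\omega$ solves (4). The first variation of $\mathcal S_\omega$ vanishes, so $\Psi$ solves (2). The second variation is
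$$
\mathcal Q(\eta)=\langle v,Lv\rangle+\int\varphi^2\Big(\bar w\,\Big|\nabla\frac{\eta_\perp}\varphi\Big|^2+(w-\bar w)\Big|D\frac{\eta_\perp}\varphi\Big|^2\Big). \tag{22}
$$
Since $\nabla\varphi/\varphi$ is bounded, this form is continuous on $H^1$.

The last integral in (22) vanishes when $\eta_\perp/\varphi$ is constant, and it is bounded below by
$$
\int\varphi^2\Big|\nabla\frac{\eta_\perp}\varphi\Big|^2=\langle\eta_\perp,H\eta_\perp\rangle,\qquad H=-\Delta+\frac{\Delta\varphi}\varphi .
$$
The potential $\Delta\varphi/\varphi=(1-t)(\omega-t-\alpha tq^2)$ is bounded and tends to $\omega$. As $H\varphi=0$ and $\varphi>0$, zero is the simple, isolated, lowest eigenvalue of the scalar operator $H$. The last integral in (22) is therefore $H^1$-coercive modulo the functions $\varphi\tau$ with $\tau$ constant.

The variables $v$ and $\eta_\perp$ are independent. Part (a) now follows from (K1) and from the fact that $L$ has exactly one negative eigenvalue.

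**(b)** The condition on $\eta$ reads $\int gv=0$. We apply the classical slope argument (cf. [W]). By (15) and Theorem 1, the function $z=\partial_\omega u_\omega$ satisfies
$$
\langle z,Lz\rangle=-M'(\omega)/2<0,\qquad\langle v,Lz\rangle=0 .
$$
Since $L$ has only one negative eigenvalue, its form is nonnegative on $g^\perp$.

If the form vanishes at some $v\in g^\perp$, then $Lv=cg$ for a constant $c$. Pairing with $z$ gives $cM'(\omega)=0$, so $v\in\ker L$. Since $L$ is a relatively compact perturbation of $-\Delta+\omega$, its form is $H^1$-coercive on $g^\perp$ modulo $\ker L$. Together with (22), this proves (b).

**(c)** Let $\psi$ be such a solution and let $\ell$ be its action density. By (2), the tensor
$$
\frac{\operatorname{Re}\langle D\psi,\sigma_j\partial_k\psi\rangle}{1-|\psi|^{2\alpha}}-\delta_{jk}\,\ell
$$
is divergence-free in $j$. It is integrable, so testing with cutoffs of the vector field $x$ shows that its trace has integral zero. This is the Pohozaev identity
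$$
(d-2)T(\psi)=d\big(B(\psi)-\omega M(\psi)\big).
$$
It gives $\omega M(\psi)\le B(\psi)<\omega_*M(\psi)$, so $\omega<\omega_*$.

Suppose now that $0<\omega<\omega_*$, and let $v=\Lambda^{-1}(|\psi|)$. By (8),
$$
(d-2)\int|\nabla v|^2\le(d-2)T(\psi)=2d\int F(v).
$$
Hence (6) applies, and
$$
d\,\mathcal S_\omega(\psi)=T(\psi)\ge\int|\nabla v|^2+\int|Z|^2\ge T(\omega)=d\,S(\omega).
$$
Elements of $\mathcal O_\omega$ attain equality.

Conversely, suppose that equality holds. Then $Z=0$ and, by (6), $v$ minimizes the Dirichlet integral among nonzero functions with the same value of $\int F$. The continuous function $v$ takes all small positive values, so $f(v)\not\equiv0$. Therefore $-\Delta v=cf(v)$ for some $c\in\mathbb R$, and the strong maximum principle gives $v>0$.

It follows that $\psi=|\psi|\xi$ with $\xi$ constant. Taking the real inner product of (2) with $\xi$ shows that $|\psi|$ solves the spinless equation. By (K1), $\psi\in\mathcal O_\omega$. ∎
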